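\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Hh}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Um}{\Upsilon_{\max}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Second moments and the logarithmic lower resolvent bound\\ for damped waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\'eautaud proved that the resolvent of the damped wave operator on a compact manifold grows at least logarithmically along a sequence of frequencies when the Geometric Control Condition fails. We give a short proof of the quantitative form of this theorem, under the same regularity assumption on the damping, with a larger constant and narrower frequency windows. The proof rests on $(i)$ a bound for the second moment of an undamped wave about a geodesic, obtained by iterating a fixed-time inequality, and $(ii)$ the Plancherel theorem. It requires no Egorov theorem for long times, no exotic symbol class, no regularization of the damping and no diagonalization.
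\end{abstract}

{\small\noindent\textbf{Keywords.} Damped waves, resolvent estimates, Ehrenfest time, sharp G{\aa}rding inequality.

\noindent\textbf{Mathematics Subject Classification.} 35L05, 35B40, 35S05, 47D06, 81Q20.}

\tableofcontents

\section{Introduction and main results}

\subsection{Geometric control and growth of the resolvent}

Let $(M,g)$ be a smooth compact connected Riemannian manifold without boundary, with Laplace--Beltrami operator $\Delta\le0$. Fix $m\ge 0$ and $b\in C^0(M;\R_+)$. The damped wave ($m=0$) or Klein--Gordon ($m>0$) equation
\[
\partial_t^2u-\Delta u+mu+b\,\partial_tu=0
\]
takes the form $\partial_tU=\A U$ for $U=(u,\partial_tu)$, where
\[
\A(u_0,u_1)=\big(u_1,\ (\Delta-m)u_0-bu_1\big),\qquad D(\A)=H^2(M)\times H^1(M).
\]
This operator acts in $\Hh=H^1(M)\times L^2(M)$, with the energy norm
\[
\|(u_0,u_1)\|_{\Hh}^2=\|\nabla u_0\|^2+m\|u_0\|^2+\|u_1\|^2 .
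\]
Norms without a subscript are $L^2(M)$ norms. If $m=0$, the first component is taken modulo constants. Thus $\A$ is the operator called $\A_m$ in~\cite{Lea} if $m>0$, and subtracting the mean identifies it with the operator $\A_+$ of~\cite{Lea} if $m=0$. As a bounded dissipative perturbation of a skewadjoint operator, $\A$ generates a contraction semigroup. We set
\[
\mathsf R(s)=\|(is-\A)^{-1}\|_{\mathcal L(\Hh)},\qquad s\in\R,
\]
with $\mathsf R(s)=+\infty$ if $is$ lies in the spectrum. The function $\mathsf R$ is even, because $\A$ commutes with complex conjugation.

The Geometric Control Condition (GCC) asks that every geodesic ray meet $\{b>0\}$. When it holds, the energy decays exponentially~\cite{RT} and $\mathsf R$ is bounded. When it fails, there is no uniform decay~\cite{Ral}, so that $\mathsf R$ is unbounded by the Gearhart--Huang--Pr\"uss theorem. L\'eautaud~\cite[Theorem~1.1]{Lea} found a universal rate for this divergence.

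\begin{theorem}[L\'eautaud]\label{t:intro}
If $b$ is H\"older continuous and GCC fails, then
\[
\limsup_{s\to\pm\infty}\frac{\mathsf R(s)}{\log|s|}>0 .
\]
\end{theorem}

The full result~\cite[Theorem~5.1]{Lea} allows any modulus of continuity that is $o(1/|\log\eps|)$, locates the frequencies in windows $|s-\lambda|\le\lambda^{1-\rho}$ with $\rho<\frac12$, and gives an explicit constant. To describe it, let $\varphi^t$ be the Hamiltonian flow of $|\xi|_g$ on $T^*M\setminus0$, which is the geodesic flow on $S^*M$, and let
\[
\Um=\limsup_{|t|\to\infty}\frac1{|t|}\log\sup_{\zeta\in S^*M}\|d\varphi^t(\zeta)\|\in[0,+\infty)
\]
be its maximal expansion rate. The constant stated in~\cite{Lea} is $(\frac12-\rho)/(\sqrt2\,\Um)$.

The purpose of this paper is to give a short proof of that full result. Under the same assumptions we show in Theorem~\ref{t:main} that
\[
\liminf_{\lambda\to+\infty}\ \frac1{\log\lambda}\sup_{|s-\lambda|\le r(\lambda)}\mathsf R(s)\ \ge\ \frac{2}{\pi\Um}
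\qquad\text{whenever }\ \frac{r(\lambda)}{\sqrt\lambda}\to+\infty .
\]
The theorems of~\cite{Lea} on time averages of the energy are neither used nor reproved here.

\subsection{Earlier work}

\paragraph{Resolvent bounds.}
Logarithmic upper bounds hold when the undamped set is a hyperbolic closed geodesic or a thin hyperbolic set~\cite{Chr,CSVW}, so the rate in Theorem~\ref{t:intro} cannot be improved in general. The first universal logarithmic lower bound is due to Bony, Burq and Ramond~\cite{BBR}, for Schr\"odinger operators at a trapping energy. Building on an argument of Wang, they follow a coherent state along a trapped trajectory, forward and backward, up to the Ehrenfest time.

L\'eautaud adapts this strategy to damped waves. He writes the equation as a first order system, replaces $b$ by a frequency dependent regularization, and decouples the system at high frequency. He then proves a non-selfadjoint Egorov theorem in Ehrenfest time for symbols in mildly exotic classes. We keep the strategy of~\cite{BBR,Lea}, but none of these four steps.

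\paragraph{Second moments.}
The idea of comparing quantum and classical motion through a Gronwall inequality for a quadratic cost is taken from Golse and Paul~\cite{GP17}, who also applied it to observability~\cite{GP21}. The closest statement to our Proposition~\ref{p:moment} is that of Cotler and Hern\'andez~\cite[Proposition~1.4]{CH}. These works concern Euclidean space, and their growth rates come from bounds on derivatives of the Hamiltonian. Here we need a version on a manifold with any rate above $\Um$. We obtain it from the sharp G{\aa}rding inequality and the familiar device of iterating a long but fixed time step (compare~\cite[Appendix~C]{DG}).

\paragraph{Semigroup bounds.}
Cutting off a solution in time and applying the Plancherel theorem is a standard way to exploit a resolvent estimate, see~\cite{BZ,HS} and~\cite[Section~3]{Lea}. Lemma~\ref{l:plancherel} is a variant of this argument. The factor $2/\pi$ produced by our choice of cutoff corresponds to the constant $\pi/2$ in Wei's semigroup bound~\cite{Wei}.

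\subsection{Plan of the paper and idea of the proof}

Section~\ref{s:semigroup} shows that if a state of frequency $\lambda+o(r)$ keeps its energy for a time $L$, then the resolvent is at least of size $L$ somewhere in $[\lambda-r,\lambda+r]$.

To produce such a state we do not need to describe its evolution. It is enough to know that the \emph{undamped} wave stays close to an undamped geodesic in quadratic mean. In Section~\ref{s:moments} we bound the square of this distance by $C\lambda^{-1}e^{2\Upsilon|t|}$, for any $\Upsilon>\Um$ and all $t\in\R$. The point is that a fixed-time \emph{inequality} between second moments can be iterated without ever producing a new symbol.

In Section~\ref{s:proof} we deduce that the damping term is $o(1/\log\lambda)$ up to the Ehrenfest time, so that Duhamel's formula disposes of it. Appendix~\ref{a:pdo} states the three textbook facts of microlocal analysis that we use.

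\section{From resolvent estimates on a window to energy decay}\label{s:semigroup}

\begin{lemma}\label{l:plancherel}
Let $A$ generate a contraction semigroup on a Hilbert space $H$. Let $\lambda\in\R$ and $r>0$, and assume that $G=\sup_{|s-\lambda|\le r}\|(is-A)^{-1}\|_{\mathcal L(H)}$ is finite. Let $\psi\in H^1(\R)$ have compact support in $[0,+\infty)$. Then, for all $L>0$ and all $V\in D(A)$ with $\|V\|_H=1$,
\[
\|\psi\|_{L^2(0,1)}\,\|e^{LA}V\|_H\ \le\ \frac{G+r^{-1}}{L}\,\|\psi'\|_{L^2(\R)}+\frac{\|(A-i\lambda)V\|_H}{r}\,\|\psi\|_{L^2(\R)} .
\]
\end{lemma}

\begin{proof}
Replacing $A$ by $A-i\lambda$, we may assume $\lambda=0$. Set
\[
W(t)=L^{-1/2}\psi(t/L)\,e^{tA}V,\qquad F(t)=L^{-3/2}\psi'(t/L)\,e^{tA}V,
\]
both extended by zero to $t<0$. Since $\psi(0)=0$, we have $W'=AW+F$ on $\R$. Taking Fourier transforms gives $is\widehat W(s)=A\widehat W(s)+\widehat F(s)$, where $A\widehat W=\widehat{AW}$. We invert $is-A$ if $|s|\le r$ and divide by $s$ if $|s|>r$. In both cases
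\[
\|\widehat W(s)\|_H\le (G+r^{-1})\|\widehat F(s)\|_H+r^{-1}\|\widehat{AW}(s)\|_H .
\]
By the Plancherel theorem, the same inequality holds between the $L^2(\R;H)$ norms of $W$, $F$ and $AW$. As $e^{tA}$ is a contraction semigroup commuting with $A$, these norms satisfy
\[
\|W\|_{L^2}\ge\|\psi\|_{L^2(0,1)}\|e^{LA}V\|_H,\qquad
\|F\|_{L^2}\le L^{-1}\|\psi'\|_{L^2},\qquad
\|AW\|_{L^2}\le\|AV\|_H\|\psi\|_{L^2}. \qedhere
\]
\end{proof}

\section{Second moments of undamped waves}\label{s:moments}

\subsection{Growth of the second moment}

Let $\Lambda=\sqrt{1-\Delta}\ge1$, whatever the value of $m$. Embed $M$ smoothly in some $\R^N$, not necessarily isometrically, and write $|\cdot|$ for Euclidean norms. Tangent vectors to $M$, and in particular Riemannian gradients, become vectors of $\R^N$. We identify $(x,\xi)\in S^*M$ with $(x,\xi^\sharp)$, where $\xi^\sharp$ is the tangent vector $g$-dual to $\xi$. This makes $S^*M$ a compact submanifold of $\R^{2N}$.

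Consider the position and velocity operator
\[
Zu=\big(x\,u,\ -i\nabla\Lambda^{-1}u\big),\qquad Z:L^2(M)\to L^2(M;\C^{2N}).
\]
By~(A1), its components are pseudodifferential operators of order $0$, and its principal symbol is the inclusion map $S^*M\to\R^{2N}$. The second moment of $u$ about a point $\zeta\in S^*M$ is $\|(Z-\zeta)u\|^2$. We add a term that is small at high frequency and set
\[
\mathcal D(u,\zeta)=\|(Z-\zeta)u\|^2+\|\Lambda^{-1/2}u\|^2 .
\]

\begin{proposition}\label{p:moment}
For every $\Upsilon>\Um$ there is $C>0$ such that
\[
\mathcal D\big(e^{-it\Lambda}u,\varphi^t(\zeta)\big)\le Ce^{2\Upsilon|t|}\,\mathcal D(u,\zeta)
\qquad\text{for all } u\in L^2(M),\ \zeta\in S^*M,\ t\in\R .
\]
\end{proposition}

\begin{proof}
Let $K(t)$ be the Lipschitz constant of $\varphi^t:S^*M\to S^*M$ for the Euclidean distance. A compact submanifold is bounded, and any two of its points that are close enough are joined in it by a path of length at most twice their distance. Hence $K(t)\le C(1+\sup_{S^*M}\|d\varphi^t\|)$. So $K$ is locally bounded, and we may fix $t_0>0$ such that $K(\pm t_0)\le e^{\Upsilon t_0}$.

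For $|t|\le t_0$ and $\zeta\in S^*M$, consider the selfadjoint operators
\[
K(t)^2(Z-\zeta)^*(Z-\zeta)-e^{it\Lambda}\big(Z-\varphi^t(\zeta)\big)^*\big(Z-\varphi^t(\zeta)\big)e^{-it\Lambda}.
\]
They are polynomials, with bounded coefficients, in the components of $Z$ and $e^{it\Lambda}Ze^{-it\Lambda}$ and their adjoints. By Egorov's theorem~(A2) they form a bounded family in $\Psi^0$, with principal symbols
\[
S^*M\ni z\longmapsto K(t)^2|z-\zeta|^2-|\varphi^t(z)-\varphi^t(\zeta)|^2\ \ge0 .
\]
The sharp G{\aa}rding inequality~(A3) gives a constant $C_1$ such that, for all $u$, all $\zeta$ and $|t|\le t_0$,
\begin{equation}\label{e:step}
\big\|\big(Z-\varphi^t(\zeta)\big)e^{-it\Lambda}u\big\|^2\le K(t)^2\|(Z-\zeta)u\|^2+C_1\|\Lambda^{-1/2}u\|^2 .
\end{equation}

Now fix $u$ and $\zeta$, and let $f(t)$ denote the left-hand side of~\eqref{e:step} for any $t\in\R$. The quantity $E=\|\Lambda^{-1/2}e^{-it\Lambda}u\|^2$ does not depend on $t$. Applying~\eqref{e:step} to the pair $(e^{-it\Lambda}u,\varphi^t(\zeta))$ therefore gives $f(t\pm t_0)\le qf(t)+C_1E$, where $q=e^{2\Upsilon t_0}>1$. By induction,
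\[
f(kt_0)\le q^{|k|}\Big(f(0)+\frac{C_1E}{q-1}\Big),\qquad k\in\mathbb Z .
\]
One more application of~\eqref{e:step}, over a time shorter than $t_0$, concludes the proof.
\end{proof}

\subsection{A wave packet with small second moment}

\begin{lemma}\label{l:packet}
Let $\zeta=(x_0,\xi_0)\in S^*M$. For large $\lambda$ there is $v=v_\lambda\in C^\infty(M)$ such that
\[
\|v\|=1,\qquad \|(\Lambda-\lambda)v\|=O(\lambda^{1/2}),\qquad \mathcal D(v,\zeta)=O(\lambda^{-1}).
\]
\end{lemma}

\begin{proof}
Choose $\phi\in C^\infty(M;\R)$ with $d\phi(x_0)=\xi_0$, local coordinates $y$ centered at $x_0$, and a nonzero smooth compactly supported function $\theta$. Set $v=ae^{i\lambda\phi}$ with $a=c_\lambda\theta(\lambda^{1/2}y)$, where $c_\lambda$ is such that $\|a\|=1$. By scaling, $\|\nabla a\|=O(\lambda^{1/2})$ and $\|\Delta a\|=O(\lambda)$. On the support of $a$, the functions $x-x_0$, $\nabla\phi-\xi_0^\sharp$ and $|\nabla\phi|_g^2-1$ are $O(\lambda^{-1/2})$. Therefore
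\[
(\Lambda^2-\lambda^2)v=e^{i\lambda\phi}\Big(\lambda^2(|\nabla\phi|_g^2-1)a-2i\lambda\,g(\nabla\phi,\nabla a)-i\lambda a\Delta\phi-\Delta a+a\Big)=O_{L^2}(\lambda^{3/2}).
\]
Since $\Lambda+\lambda\ge\lambda$, we get $\|(\Lambda-\lambda)v\|=O(\lambda^{1/2})$.

It remains to bound $\mathcal D(v,\zeta)$. Clearly $\|(x-x_0)v\|=O(\lambda^{-1/2})$. Next, $\nabla\Lambda^{-1}$ is bounded on $L^2$, so
\[
-i\nabla\Lambda^{-1}v=-i\lambda^{-1}\nabla v+i\lambda^{-1}\nabla\Lambda^{-1}(\Lambda-\lambda)v
=v\nabla\phi+O_{L^2}(\lambda^{-1/2})=\xi_0^\sharp\,v+O_{L^2}(\lambda^{-1/2}).
\]
Finally, $|\sigma^{-1/2}-\lambda^{-1/2}|\le\lambda^{-1}|\sigma-\lambda|$ for $\sigma\ge1$, and the spectral theorem yields
\[
\|\Lambda^{-1/2}v\|\le\lambda^{-1/2}+\lambda^{-1}\|(\Lambda-\lambda)v\|=O(\lambda^{-1/2}).\qedhere
\]
\end{proof}

\section{From second moments to the lower resolvent bound}\label{s:proof}

We can now state and prove the precise form of Theorem~\ref{t:intro}. It covers $m>0$ and $m=0$ at once.

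\begin{theorem}\label{t:main}
Suppose that $|b(x)-b(y)|\le\omega(\dist_g(x,y))$ on $M\times M$, where $\omega$ is nondecreasing and $\omega(\eps)\log\eps\to0$ as $\eps\to0^+$. Suppose that GCC fails. Then, for every function $r$ with $r(\lambda)/\sqrt\lambda\to+\infty$,
\[
\liminf_{\lambda\to+\infty}\ \frac1{\log\lambda}\sup_{|s-\lambda|\le r(\lambda)}\mathsf R(s)\ \ge\ \frac2{\pi\Um},
\]
where the right-hand side is $+\infty$ if $\Um=0$.
\end{theorem}

Theorem~\ref{t:intro} follows by taking $r(\lambda)=\lambda/2$, since $\mathsf R$ is even. Taking $\lambda=h^{-1}$ and $r(\lambda)=\lambda^{1-\rho}$ or $r(\lambda)=\eps\lambda$, and noting that $2/(\pi\Um)>\mu$ when $\mu\Um<\frac12$, we also obtain the following.

\begin{corollary}\label{c:main}
Under the assumptions of Theorem~\ref{t:main}, let $\rho\ge0$ and $\mu>0$ satisfy $\mu\Um+\rho<\frac12$. Let $I_h=[1-h^\rho,1+h^\rho]$ if $\rho>0$, and $I_h=[1-\eps,1+\eps]$ with a fixed $\eps>0$ if $\rho=0$. Then
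\[
\sup_{\tau\in I_h}\|(i\tau/h-\A)^{-1}\|_{\mathcal L(\Hh)}\ge\mu\log(h^{-1})\qquad\text{for all small }h>0 .
\]
\end{corollary}

This contains~\cite[Theorem~5.1]{Lea}, in which the lower bound is $(\mu-\eta)\log(h^{-1})/\sqrt2$ for any $\eta>0$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $\mu>0$ with $\mu\Um<\frac12$, and then $\Upsilon>\Um$ such that $\kappa:=\frac12-\mu\Upsilon>0$. Set $T=\mu\log\lambda$. The estimates below are for $\lambda\to+\infty$ and are uniform in $t\in[-T,T]$.

\medskip\noindent\textbf{Step 1: an undamped wave that avoids the damping.}
Since GCC fails, $b$ vanishes along the geodesic ray issued from some $\zeta'\in S^*M$. Let $\zeta$ be a limit point of $\varphi^k(\zeta')$ as $k\to+\infty$, and let $\gamma(t)\in M$ be the base point of $\varphi^t(\zeta)$. By continuity, $b(\gamma(t))=0$ for all $t\in\R$.

Take $v$ from Lemma~\ref{l:packet} and set $u(t)=e^{-it\Lambda}v$. The first $N$ components of $Z-\varphi^t(\zeta)$ are the multiplication by $x-\gamma(t)$, so Proposition~\ref{p:moment} gives
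\[
\big\|\,|x-\gamma(t)|\,u(t)\big\|\le Ce^{\Upsilon T}\lambda^{-1/2}=C\lambda^{-\kappa}.
\]
For every $\delta>0$ we have
\[
0\le b(x)\le\omega(\delta)+\|b\|_{L^\infty}\frac{\dist_g(x,\gamma(t))}{\delta}\le\omega(\delta)+C\,\frac{|x-\gamma(t)|}{\delta},
\]
as one sees by distinguishing whether or not $\dist_g(x,\gamma(t))\le\delta$. The choice $\delta=\lambda^{-\kappa/2}$ yields
\begin{equation}\label{e:bu}
\|b\,u(t)\|\le\omega(\lambda^{-\kappa/2})+C\lambda^{-\kappa/2}=o(1/T).
\end{equation}

\medskip\noindent\textbf{Step 2: a damped wave that keeps its energy.}
Set $U(t)=(\Lambda^{-1}u(t),-iu(t))\in D(\A)$. Using $\partial_tu=-i\Lambda u$ and $\Delta=1-\Lambda^2$, we compute
\[
F:=\partial_tU-\A U=\big(0,\ (m-1)\Lambda^{-1}u-ibu\big),\qquad \|U\|_\Hh^2=2+(m-1)\|\Lambda^{-1}u\|^2 .
\]
Since $\|\Lambda^{-1}u(t)\|\le\|\Lambda^{-1/2}v\|=O(\lambda^{-1/2})$, we obtain from~\eqref{e:bu} that $\|F(t)\|_\Hh=o(1/T)$, and also that $\|U(t)\|_\Hh=\sqrt2+o(1)$. By Duhamel's formula and contractivity,
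\[
\|e^{2T\A}U(-T)-U(T)\|_\Hh\le\int_{-T}^T\|F(t)\|_\Hh\,dt=o(1).
\]
Moreover $(\A+i\lambda)U=(\partial_t+i\lambda)U-F$, and $\|(\partial_t+i\lambda)U\|_\Hh\le C\|(\Lambda-\lambda)v\|=O(\lambda^{1/2})$. The unit vector $V=U(-T)/\|U(-T)\|_\Hh$ therefore satisfies
\begin{equation}\label{e:V}
\|e^{2T\A}V\|_\Hh=1-o(1),\qquad\|(\A+i\lambda)V\|_\Hh=O(\lambda^{1/2})=o(r(\lambda)).
\end{equation}

\medskip\noindent\textbf{Step 3: conclusion.}
Let $G(\lambda)=\sup_{|s-\lambda|\le r(\lambda)}\mathsf R(s)$. As $\mathsf R$ is even, this is also the supremum over the window centered at $-\lambda$. Whenever it is finite, we apply Lemma~\ref{l:plancherel} at the frequency $-\lambda$ with $L=2T$. For any fixed $\psi$ as in that lemma, \eqref{e:V} gives
\[
\|\psi\|_{L^2(0,1)}\le\frac{G(\lambda)}{2\mu\log\lambda}\,\|\psi'\|_{L^2(\R)}+o(1).
\]
Take $\psi(t)=\sin(\pi t/2)$ on $[0,1]$, $\psi(t)=1-(t-1)/\ell$ on $[1,1+\ell]$, and $\psi=0$ elsewhere. Then $\|\psi\|_{L^2(0,1)}^2=\frac12$ and $\|\psi'\|_{L^2(\R)}^2=\frac{\pi^2}8+\frac1\ell$. Letting $\lambda\to+\infty$ and then $\ell\to+\infty$, we find
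\[
\liminf_{\lambda\to+\infty}\frac{G(\lambda)}{\log\lambda}\ge\frac{4\mu}{\pi}.
\]
This holds for every $\mu<1/(2\Um)$, which proves the theorem.
\end{proof}

\begin{remark}
Suppose only that $\omega(\eps)|\log\eps|\le C_0$ for small $\eps$. Then $\int_{-T}^T\|F\|_\Hh\,dt\le4\mu C_0/\kappa+o(1)$, which is less than $1$ if $\mu$ is chosen small. In that case $\|e^{2T\A}V\|_\Hh$ stays bounded below, and the lower limit in Theorem~\ref{t:main} is still positive. This extends~\cite[Remark~5.3]{Lea}, where $C_0$ has to be small.
\end{remark}

\begin{remark}
The infimum of $\|\psi'\|_{L^2(\R)}^2/\|\psi\|^2_{L^2(0,1)}$ over admissible $\psi$ is $\pi^2/4$, the first Dirichlet--Neumann eigenvalue of $(0,1)$. The factor $1/\sqrt2$ in~\cite[Theorem~5.1]{Lea} comes from the value $2$ given for this infimum in Lemma~B.5 of the September 2023 preprint. With the value $\pi^2/4$, that argument gives the factor $2/\pi$. Corollary~\ref{c:main} shows that the theorem nevertheless holds as stated there. We gain a factor $2$ by starting the damped evolution at time $-T$ rather than at time $0$.
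\end{remark}

\appendix

\section{Pseudodifferential facts}\label{a:pdo}

Let $\Psi^0$ be the algebra of ordinary (not semiclassical) pseudodifferential operators on $M$ whose symbol is homogeneous of degree $0$ for large $\xi$, modulo $S^{-1}_{1,0}$. The principal symbol $\sigma:\Psi^0\to C^\infty(S^*M)$ respects sums, products and adjoints. A family in $\Psi^0$ is called bounded if the principal symbols, the remainders of order $-1$ in a finite atlas, and the kernels away from the diagonal are bounded in their respective Fr\'echet spaces. Sums, products and adjoints of bounded families are bounded. We have used the following three results, and only in the proof of Proposition~\ref{p:moment} and the definition of $Z$.

\begin{itemize}
\item[(A1)] \emph{Powers of the Laplacian}~\cite{See}. For $k\in\R$, the operator $\Lambda^k$ is a classical pseudodifferential operator of order $k$, with principal symbol $|\xi|_g^k$.

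\item[(A2)] \emph{Egorov's theorem for bounded times}~\cite[Chapter~VIII, \S1]{Tay}. If $B\in\Psi^0$ and $t_0>0$, the operators $e^{it\Lambda}Be^{-it\Lambda}$, $|t|\le t_0$, form a bounded family in $\Psi^0$, with principal symbols $\sigma(B)\circ\varphi^t$.

\item[(A3)] \emph{The sharp G{\aa}rding inequality}~\cite[Theorem~18.1.14]{Hor}. Given a bounded family of selfadjoint operators $B\in\Psi^0$ with $\sigma(B)\ge0$, there is $C>0$ such that
\[
(Bu,u)_{L^2(M)}\ge-C\|\Lambda^{-1/2}u\|^2
\]
for every $B$ in the family and every $u\in L^2(M)$.
\end{itemize}

The reference for~(A3) is stated in Euclidean space, where the constant is controlled by finitely many seminorms of the symbol. It passes to $M$ through a partition of unity $\sum_j\chi_j^2=1$, because the errors have order $-1$ and their quadratic forms are therefore $O(\|\Lambda^{-1/2}u\|^2)$.

\end{document}
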